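\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ee}{\mathsf e}
\newcommand{\ve}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Astala's quasicircle conjecture for Beltrami systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smirnov showed that a planar $k$-quasicircle has dimension at most $1+k^2$. Astala's conjecture that this value is optimal is known to be false. We prove that it is true, for every $k$, for vector-valued maps. If $F\colon\C\to\ell^2$ satisfies $|\dbar F|\le k|\partial F|$, then bounded intervals are mapped to sets of finite $(1+k^2)$-dimensional measure, and for a suitable embedding $F$ this measure is positive. For maps into $\C^N$ the supremum of the dimensions is strictly below $1+k^2$, by at most $Ce^{-c\sqrt N}$. We also find the optimal Sobolev exponent for traces on hyperplanes of solutions to elliptic systems with measurable coefficients.
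\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be either $\C^N$ or the Hilbert space $\ell^2$, and let $0<k<1$. We call a map $F\in W^{1,2}_{\loc}(\C,X)$ \emph{$k$-quasiregular} if
\[
|\dbar F|\le k\,|\partial F|\qquad\text{almost everywhere.}
\]
Equivalently, $F$ solves a Beltrami system $\dbar F=\mu\,\partial F$, where $\mu(z)$ is a measurable family of linear operators on $X$ of norm at most $k$. Such maps are quasiregular curves for the standard symplectic form, in the sense of Pankka \cite{Pan}. If $F$ is also a quasisymmetric embedding, we call it \emph{$k$-quasiconformal}, and we call $F(\R)$ a \emph{$k$-quasiline} in $X$. For $X=\C$ these are the usual notions.

Let $D_N(k)$ be the supremum of the Hausdorff dimensions of $k$-quasilines in $\C^N$. Astala \cite{Ast} conjectured that $D_1(k)=1+k^2$. Smirnov \cite{Smi} proved the upper bound, and another proof appears in \cite{FRY}. Prause, Tolsa and Uriarte-Tuero \cite{PTU} showed that the $(1+k^2)$-dimensional measure is locally finite, and pointed to sharpness as the open question. The answer turned out to be negative. Ivrii \cite{Ivr} proved that $D_1(k)=1+\Sigma^2k^2+o(k^2)$, with the constant $\Sigma^2$ introduced in \cite{AIPP}, and Hedenmalm \cite{Hed} proved that $\Sigma^2<1$. By an observation of Prause recorded in \cite{Hed}, it follows that $D_1(k)<1+k^2$ for all $k$. The related parabola $t^2/4$ for the integral means spectrum has recently been shown to be a strict upper bound as well \cite{BIPS}.

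One may therefore ask whether $1+k^2$ solves any extremal problem at all. The known proofs of Smirnov's bound use holomorphic motions and the non-vanishing of the derivative of a conformal map, and they do not apply to systems. For $N\ge2$ the best estimate we can extract from the literature is $D_N(k)\le1+k$, which follows from the recent determination of the $L^p$ norm of the Beurling transform \cite{AAB}.

Our main theorem says that Astala's conjecture holds in Hilbert space.

\begin{theorem}\label{thm:main}
Let $0<k<1$.
\begin{itemize}
\item[(a)] Let $F\colon\C\to\ell^2$ be $k$-quasiregular, let $R$ be a square centered on $\R$, and let $E\subset R\cap\R$ be compact. Then
\[
\cH^{1+k^2}(F(E))\le C(k)\,\bigl(\diam F(8R)\bigr)^{1+k^2}\Bigl(\frac{|E|}{\ell(R)}\Bigr)^{(1-k^2)/2}.
\]
\item[(b)] There is a $k$-quasiconformal map $F\colon\C\to\ell^2$ such that
\[
|F(x)-F(x')|=|x-x'|^{1/(1+k^2)}\qquad\text{for all }x,x'\in\R.
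\]
\end{itemize}
In particular, the largest dimension of a $k$-quasiline in $\ell^2$ is exactly $1+k^2$.
\end{theorem}

The conjecture fails in each finite dimension, but the defect tends to zero quickly.

\begin{theorem}\label{thm:finite}
For all $0<k<1$ and $N\ge1$,
\[
0<1+k^2-D_N(k)\le C(k)\,e^{-c(k)\sqrt N}.
\]
\end{theorem}

For $X=\C$, Theorem \ref{thm:main}(a) gives back Smirnov's theorem and the measure bound of \cite{PTU}, and the left inequality in Theorem \ref{thm:finite} gives back $D_1(k)<1+k^2$. Our proofs use none of these results. We do not determine $D_N(k)$ for any finite $N$. In particular, the value of $D_1(k)$ remains unknown.

Section 2 proves the upper bound. It rests on one $L^2$ identity, of Hardy type, for the weight $|\im z|^{-b}$. An $L^2$ argument for the infinitesimal bound $\Sigma^2\le1$ was given in \cite{AIPP}, and weighted Jacobians are central in \cite{BIPS}. In Section 3 we solve the equality case of the identity. The resulting curve is the classical helix of \cite{vNS}, extended to the plane with the Bessel profile of \cite{CS}. We pass to $\C^N$ by reusing coordinates at distant scales, as in Assouad's embedding theorem \cite{Ass}. Section 4 shows that equality is impossible in $\C^N$. The argument is modeled on Bryant's study of minimal surfaces of constant curvature in spheres \cite{Bry}, and it plays the part of the zero packing obstruction of \cite{Hed}.

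\medskip

Section 5 contains two further sharp results. The first is the exact growth of the quadratic integral means when $F$ is holomorphic on one side of the line (Theorem \ref{thm:means}). The second concerns elliptic systems in $\R^n$ with measurable coefficients and eigenvalues in $[K^{-1},K]$. Traces of solutions on hyperplanes lie in
\[
W^{s,2}_{\loc}\qquad\text{for all }s<\frac1{1+k^2},\qquad k=\frac{K-1}{K+1},
\]
and no larger exponent works for all systems (Theorem \ref{thm:systems}).

\medskip

Throughout, $z=x+iy$, $\HH$ is the upper half-plane, and
\[
K=\frac{1+k}{1-k},\qquad \alpha=\frac1{1+k^2},\qquad \beta=2\alpha-1=\frac{1-k^2}{1+k^2}.
\]
We write $\langle a,a'\rangle$ for the Hermitian product of $X$ and $a\cdot a'=\re\langle a,a'\rangle$. Squares have sides parallel to the axes, $\ell(R)$ is the side length of $R$, and $tR$ is the concentric square with side $t\ell(R)$. The constants $C,c>0$ may change from line to line. They depend only on $k$ unless we say otherwise, and $A\approx B$ means $cB\le A\le CB$.

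\section{A weighted identity and the upper bound}

\subsection{Basic estimates}

The Jacobian of $F$ is
\[
J=|\partial F|^2-|\dbar F|^2=iF_x\cdot F_y .
\]
If $F$ is $k$-quasiregular, every directional derivative satisfies
\begin{equation}\label{eq:dist}
|\partial_\theta F|^2\le(|\partial F|+|\dbar F|)^2\le KJ,
\end{equation}
so $J\approx|\nabla F|^2$. For $U,V\in W^{1,2}_{\loc}(\C,X)$ and a compactly supported Lipschitz function $\psi$,
\begin{equation}\label{eq:parts}
\int\psi\,(iU_x\cdot V_y+iV_x\cdot U_y)=-\int(\psi_y\,iU_x\cdot V+\psi_x\,iV\cdot U_y).
\end{equation}
For smooth maps this is an integration by parts, and the general case follows by mollification. The next lemma is standard. We include the proof to show that its constants do not depend on $X$.

\begin{lemma}\label{lem:basic}
A $k$-quasiregular map $F$ has a continuous representative, and for every square $R$,
\[
\bigl(\diam F(R)\bigr)^2\le C\int_{2R}|\nabla F|^2,\qquad \int_R|\nabla F|^2\le C\bigl(\diam F(2R)\bigr)^2 .
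\]
\end{lemma}

\begin{proof}
Let $B_r$ be concentric disks, and let $c_n$ be the Fourier coefficients of $F$ on $\partial B_r$. For almost every $r$, by \eqref{eq:dist},
\[
\int_{B_r}J=\pi\sum n|c_n|^2\le\pi\sum n^2|c_n|^2\le\frac{Kr}2\int_{\partial B_r}J .
\]
So $r^{-2/K}\int_{B_r}J$ is nondecreasing. Morrey's Dirichlet growth theorem, applied to $F\cdot a$ for unit vectors $a$, gives continuity and the first estimate. The second follows from \eqref{eq:parts} and the Cauchy--Schwarz inequality, with $U=V=F-F(z_0)$ for some $z_0\in R$ and with $\psi$ the square of a cutoff function.
\end{proof}

\subsection{The identity}

Write $F=u+v$, where $u$ is even and $v$ is odd in $y$, and put
\[
Q(z)=\frac{F(z)-F(\bar z)}{z-\bar z}=\frac{v}{iy}.
\]
The function $Q$ is even in $y$. By Hardy's inequality, for almost every $x$ and all $t>0$,
\begin{equation}\label{eq:hardy}
\int_{-t}^t|Q|^2\,dy\le4\int_{-t}^t|F_y|^2\,dy .
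\end{equation}
For $0<b<1$ define
\[
\cD_b=J-2b\,\partial F\cdot Q+\frac{b(1+b)}2|Q|^2 ,
\]
and let $\cD=\cD_\beta$. Since $(1-k^2)\alpha=\beta$, completing the square gives
\begin{equation}\label{eq:square}
\cD=\bigl(k^2|\partial F|^2-|\dbar F|^2\bigr)+(1-k^2)\,|\partial F-\alpha Q|^2 .
\end{equation}
Thus $\cD\ge0$ when $F$ is $k$-quasiregular.

Let $R_0=[-1,1]^2$. Fix an even Lipschitz function $0\le\varphi_0\le1$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Set
\[
\varphi(z)=\varphi_0(x)\varphi_0(y),\qquad \cE=\int_{2R_0}|\nabla F|^2 .
\]

\begin{proposition}\label{prop:id}
Let $F\in W^{1,2}_{\loc}(\C,X)$, $0<b<1$ and $0<r\le1$. Then
\[
r^{-b}\int_{|y|<r}\varphi J+\int_{|y|>r}\varphi\,\cD_b\,|y|^{-b}
=b\,r^{-b-1}\int_\R\varphi_0(x)|v(x+ir)|^2\,dx+\mathrm{Err},
\]
where $|\mathrm{Err}|\le C\cE$ with an absolute constant $C$. If $F$ is supported in $R_0$, then $\mathrm{Err}=0$.
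\end{proposition}

\begin{proof}
The even part of $J$ is $iu_x\cdot v_y+iv_x\cdot u_y$. Apply \eqref{eq:parts} to $u$, $v$ and the even weight $\psi=\varphi\max(|y|,r)^{-b}$. Since $iu_x\cdot v/y=u_x\cdot Q$, we obtain
\begin{equation}\label{eq:one}
r^{-b}\int_{|y|<r}\varphi J+\int_{|y|>r}\varphi J|y|^{-b}=b\int_{|y|>r}\varphi\,u_x\cdot Q\,|y|^{-b}+\mathrm{Err}_1 .
\end{equation}
Here $\mathrm{Err}_1$ collects the terms containing $\nabla\varphi$. It is at most $C\int_{2R_0}|y|^{1-b}|Q||\nabla u|$ in absolute value, hence at most $C\cE$ by \eqref{eq:hardy}.

The even part of $2\partial F$ is $u_x-iv_y$, and $(-iv_y)\cdot Q=v\cdot v_y/y$. So on the right of \eqref{eq:one} we may replace $u_x\cdot Q$ by $2\partial F\cdot Q-v\cdot v_y/y$. An integration by parts in $y$ gives
\begin{multline*}
\int_{|y|>r}\varphi\,\frac{v\cdot v_y}{y}\,|y|^{-b}=\int_{y>r}\varphi\,(|v|^2)_y\,y^{-b-1}\\
=\frac{1+b}2\int_{|y|>r}\varphi|Q|^2|y|^{-b}-r^{-b-1}\int_\R\varphi_0(x)|v(x+ir)|^2dx+\mathrm{Err}_2 .
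\end{multline*}
The term $\mathrm{Err}_2$ contains $\varphi_y$ and is bounded by $C\int_{2R_0}|Q|^2\le C\cE$. Substituting in \eqref{eq:one} proves the identity. Both errors vanish if $F$ is supported in $R_0$.
\end{proof}

\begin{coro}\label{cor:id}
If $F$ is $k$-quasiregular, then for $0<b<1$ and $0<r\le1$,
\[
\Bigl(1-\frac{bK}2\Bigr)r^{-b}\int_{|y|<r}\varphi J+\int_{|y|>r}\varphi\,\cD_b\,|y|^{-b}\le C\cE .
\]
\end{coro}

\begin{proof}
By \eqref{eq:dist}, $|v(x+ir)|^2\le\frac r2\int_{-r}^r|F_y|^2dy\le\frac{Kr}2\int_{-r}^rJ\,dy$. Insert this in Proposition \ref{prop:id}.
\end{proof}

\subsection{From energy to Hausdorff measure}

\begin{lemma}\label{lem:cover}
Let $F$ be $k$-quasiregular and $0<b<1$. Suppose that
\[
\int_{R_0\cap\{|y|<r\}}|\nabla F|^2\le Ar^b\qquad\text{for }0<r\le1 .
\]
Then, with $s=2/(1+b)$, every compact set $E\subset[-\frac12,\frac12]$ satisfies $\cH^s(F(E))\le CA^{s/2}|E|^{1-s/2}$.
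\end{lemma}

\begin{proof}
Let $r$ be small, and let $I_1,\dots,I_n$ be the intervals of a grid of mesh $r$ which meet $E$. Apply Lemma \ref{lem:basic} to the squares of side $r$ concentric with the $I_j$. Their doubles have bounded overlap and lie in $R_0\cap\{|y|\le r\}$, so $\sum_j(\diam F(I_j))^2\le CAr^b$. Since $bs/2=1-s/2$, H\"older's inequality gives
\[
\sum_j\bigl(\diam F(I_j)\bigr)^s\le(CAr^b)^{s/2}n^{1-s/2}\le CA^{s/2}(nr)^{1-s/2}.
\]
As $r\to0$, the diameters tend to zero and $nr\to|E|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
After a real affine change of variable, $2R=R_0$. Take $b=\beta$ in Corollary \ref{cor:id}. We have $\cD\ge0$ and
\begin{equation}\label{eq:margin}
\frac{\beta K}2=\frac{(1+k)^2}{2(1+k^2)}<1 .
\end{equation}
Hence Lemma \ref{lem:cover} applies with $b=\beta$, $s=1+k^2$ and $A=C\cE$. Finally, $\cE\le C(\diam F(8R))^2$ by Lemma \ref{lem:basic}.
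\end{proof}

\section{Extremal quasilines}

By \eqref{eq:square}, an extremal map should satisfy both $\partial F=\alpha Q$ and $|\dbar F|=k|\partial F|$. The first equation is linear and has one-frequency solutions. These satisfy the second equation only on average in $y$. Placing all frequencies in orthogonal directions turns this average into a pointwise identity.

All constants in this section are locally uniform in $k\in(0,1)$.

\subsection{One frequency}

Define the even function
\[
P(t)=\int_0^\infty e^{-s-t^2/(4s)}\,s^{\alpha-1/2}\,ds .
\]
It is a multiple of $|t|^{\alpha+1/2}K_{\alpha+1/2}(|t|)$, where $K_\nu$ is the modified Bessel function. Differentiating, and integrating by parts in $s$, we find
\begin{equation}\label{eq:ode}
\frac{P'(t)}t=-\frac12\int_0^\infty e^{-s-t^2/(4s)}s^{\alpha-3/2}\,ds,\qquad P''=P+\frac{2\alpha}tP' .
\end{equation}
Since $\alpha>1/2$, it follows that $P\in C^2(\R)$, with $P(0)>0$ and $P''(0)<0$. The same formulas show that $P$ is holomorphic for $|\arg t|<\pi/4$, and that
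\begin{equation}\label{eq:decay}
|P(t)|+|P'(t)/t|+|P''(t)|\le Ce^{-c|t|}\qquad\text{for }|\arg t|\le\pi/8 .
\end{equation}

Define $\phi\colon\C\to\C^2$ by
\[
\phi(z)=P(y)\,(\cos x,\sin x)+iP'(y)\,(\sin x,-\cos x).
\]
Then $2\partial\phi=(P''-P)(\sin x,-\cos x)$. So $|\partial\phi|^2$ and the Jacobian of $\phi$ are the even functions of $y$ given, respectively, by
\[
p(y)=\alpha^2P'(y)^2/y^2,\qquad q(y)=-(PP')'(y).
\]

\begin{lemma}\label{lem:avg}
We have $\displaystyle\int_0^\infty q(t)\,t^{-\beta}dt=(1-k^2)\int_0^\infty p(t)\,t^{-\beta}dt$.
\end{lemma}

\begin{proof}
Put $I=\int_0^\infty P'^2t^{-2\alpha-1}dt$, so that $\int_0^\infty p\,t^{-\beta}dt=\alpha^2I$. We integrate by parts, use \eqref{eq:ode}, and integrate by parts again. The boundary terms vanish because $P'(t)=O(t)$ and $\alpha<1$. Thus
\begin{align*}
\int_0^\infty q\,t^{-\beta}dt&=-\beta\int_0^\infty PP't^{-2\alpha}dt\\
&=-\beta\int_0^\infty P'P''t^{-2\alpha}dt+2\alpha\beta I=\alpha\beta I .
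\end{align*}
Finally, $\beta/\alpha=1-k^2$.
\end{proof}

For $\xi>0$ let $\phi_\xi(z)=\xi^{-\alpha}(\phi(\xi z)-\phi(0))$. Given $z\ne z'$, write
\[
d=|y|+|y'|+|z-z'|,\qquad \delta(z,z')=d^{\alpha-1}|z-z'| .
\]

\begin{lemma}\label{lem:block}
There is $\ve_0>0$ such that
\begin{align*}
|\phi_\xi(z)-\phi_\xi(z')|&\le C\delta(z,z')\min\{(\xi d)^{1-\alpha},(\xi d)^{-\alpha}\}&&\text{for all }\xi>0,\\
|\phi_\xi(z)-\phi_\xi(z')|&\ge c\,\delta(z,z')&&\text{if }\ve_0/e\le\xi d\le\ve_0 .
\end{align*}
\end{lemma}

\begin{proof}
For $\xi d\le1$ the upper bound holds because $\phi$ is Lipschitz. For $\xi d>1$ and $|z-z'|\ge d/4$ it holds because $\phi$ is bounded. In the remaining case the segment $[z,z']$ stays at distance at least $d/4$ from $\R$, and on it $|\nabla\phi_\xi|\le C\xi^{1-\alpha}e^{-c\xi d}$ by \eqref{eq:decay}.

The vectors $\phi_x(0)=P(0)(0,1)$ and $\phi_y(0)=-iP''(0)(0,1)$ are independent over $\R$. So $\phi$ is bi-Lipschitz on some disk $\{|z|\le\ve_0\}$. A horizontal translation changes $\phi$ by a unitary map, so we may assume $x'=0$. Then $\xi z$ and $\xi z'$ lie in this disk, and the lower bound follows.
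\end{proof}

We note that any map with
\begin{equation}\label{eq:embed}
|F(z)-F(z')|\approx\delta(z,z')
\end{equation}
is a quasisymmetric embedding. Indeed, $d\approx|y|+|z-z'|$, and the increasing function $g(s)=s(|y|+s)^{\alpha-1}$ satisfies $g(ts)\le\max(t,t^\alpha)g(s)$. On $\R$, \eqref{eq:embed} reads $|F(x)-F(x')|\approx|x-x'|^\alpha$, so $F(\R)$ has dimension $1/\alpha=1+k^2$.

\subsection{All frequencies}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Identify $\ell^2$ with $L^2\bigl((0,\infty),d\xi/\xi;\C^2\bigr)$, and set
\[
F(z)=\bigl(\phi_\xi(z)\bigr)_{\xi>0}.
\]
Integrating Lemma \ref{lem:block} in $\xi$ shows that $F$ is well defined and satisfies \eqref{eq:embed}. By \eqref{eq:decay}, $F$ is $C^1$ off the real line. The substitution $t=\xi|y|$ gives
\[
|\partial F|^2=|y|^{2\alpha-2}\int_0^\infty p(t)\,t^{-\beta}dt,\qquad J=|y|^{2\alpha-2}\int_0^\infty q(t)\,t^{-\beta}dt .
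\]
By Lemma \ref{lem:avg}, $|\dbar F|=k|\partial F|$ at every point of $\C\setminus\R$. Since $F$ is continuous and $2\alpha-2>-1$, we have $F\in W^{1,2}_{\loc}$. On the real line,
\[
|F(x)-F(x')|^2=P(0)^2\int_0^\infty|e^{i\xi(x-x')}-1|^2\,\xi^{-2\alpha-1}d\xi ,
\]
which is a constant multiple of $|x-x'|^{2\alpha}$. It remains to multiply $F$ by a constant.
\end{proof}

\subsection{Finitely many coordinates}

Let $M$ be a large integer and $\xi_j=e^{j/M}$ for $j\in\mathbb Z$. Define $F_M\colon\C\to(\C^2)^{M^2}$ by
\[
F_M=M^{-1/2}\Bigl(\sum_{j\equiv m\ (\mathrm{mod}\ M^2)}\phi_{\xi_j}\Bigr)_{m=1}^{M^2}.
\]
Consecutive frequencies in the same coordinate differ by a factor $e^M$.

\begin{proposition}\label{prop:finite}
For $M\ge C$, the map $F_M$ satisfies \eqref{eq:embed}, with constants depending on $M$, and
\[
|\dbar F_M|^2\le(k^2+Ce^{-cM})\,|\partial F_M|^2 .
\]
It belongs to $W^{1,2}_{\loc}$ and takes real values on $\R$.
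\end{proposition}

\begin{proof}
Convergence of the series and the upper bound in \eqref{eq:embed} follow from Lemma \ref{lem:block}. For the lower bound, choose $j$ with $\ve_0/e\le\xi_jd\le\ve_0$. This term contributes at least $c\,\delta(z,z')$ to its coordinate. The other terms in that coordinate contribute at most $Ce^{-cM}\delta(z,z')$ in total.

Let $\theta=1-\alpha$ and $s_j=\log(\xi_j|y|)$. By \eqref{eq:decay},
\[
|\nabla\phi_{\xi_j}(z)|\le C|y|^{\alpha-1}e^{-\theta|s_j|}.
\]
As before, this gives $F_M\in W^{1,2}_{\loc}$. Expand the quadratic expressions $|\partial F_M|^2$ and $J$, and divide by $|y|^{2\alpha-2}$. The off-diagonal terms are bounded by
\[
\frac CM\sum_j\sum_{l\ne0}e^{-\theta(|s_j|+|s_j+lM|)}\le\frac CM\sum_j\sum_{l\ne0}e^{-\theta(|s_j|+|l|M)/2}\le Ce^{-cM}.
\]
The diagonal terms are the Riemann sums $M^{-1}\sum_jG(s_j)$, where $G(s)$ is $e^{2\theta s}p(e^s)$ or $e^{2\theta s}q(e^s)$. By \eqref{eq:decay}, $G$ is holomorphic and decays exponentially in the strip $|\im s|\le\pi/8$. So its Fourier transform decays exponentially, and Poisson summation shows that the Riemann sum is $\int G+O(e^{-cM})$. The two integrals are those of Lemma \ref{lem:avg}. Hence $J\ge(1-k^2-Ce^{-cM})|\partial F_M|^2$. Finally, $\phi$ is real on $\R$ because $P'(0)=0$.
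\end{proof}

Given $k$ and a large $N$, take $M=\lfloor\sqrt{N/2}\rfloor$. Apply the proposition with $k$ replaced by $k'$, where $k'^2=k^2-Ce^{-cM}$. We obtain a $k$-quasiline in $\C^N$ of dimension $1+k'^2$. This proves the right inequality in Theorem \ref{thm:finite}, since small $N$ are covered by enlarging $C(k)$.

\section{Rigidity in finite dimension}

In this section $X=\C^N$, and constants may also depend on $N$.

\begin{proposition}\label{prop:rigid}
Let $F\in W^{1,2}_{\loc}(\C\setminus\R,\C^N)$ satisfy $\partial F=\alpha Q$ and $|\dbar F|=k|\partial F|$ almost everywhere. Then $Q=0$ and $\nabla F=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: an eigenfunction of the hyperbolic Laplacian.}
Apply $\dbar$ to $F(z)-F(\bar z)=2iyQ$. Since $(\partial F)(\bar z)=\alpha Q(z)$, we get $\dbar F=(\alpha-1)Q+2iy\,\dbar Q$. In terms of the even function $V=|y|^{1-\alpha}Q$,
\[
\partial F=\alpha|y|^{\alpha-1}V,\qquad \dbar F=2iy|y|^{\alpha-1}\,\dbar V .
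\]
Equating the mixed derivatives of $F$ gives
\[
y^2\Delta V=-\lambda V,\qquad \lambda=\alpha(1-\alpha)=k^2\alpha^2<\tfrac14 .
\]
In particular $V$ is smooth. The condition $|\dbar F|=k|\partial F|$, used at $z$ and at $\bar z$, becomes
\begin{equation}\label{eq:equal}
2y|\dbar V|=2y|\partial V|=\sqrt\lambda\,|V|\qquad\text{in }\HH .
\end{equation}
From now on we work in $\HH$. We must show that $h=|V|^2$ vanishes.

\emph{Step 2: all higher derivatives have the same length.}
Consider the Maass operators $R_m=2iy\partial+m$ and $L_m=-2iy\dbar-m$. They satisfy
\[
L_1R_0=R_{-1}L_0=y^2\Delta,\qquad L_{m+1}R_m=R_{m-1}L_m-2m .
\]
For $m\ge-1$ let $\gamma_m=\sqrt{m(m+1)+\lambda}$. Put $V_0=V$, $V_{-1}=-L_0V/\gamma_{-1}$, and $V_{m+1}=R_mV_m/\gamma_m$ for $m\ge0$. By induction,
\[
R_mV_m=\gamma_mV_{m+1},\qquad L_{m+1}V_{m+1}=-\gamma_mV_m\qquad(m\ge-1).
\]
Let $g_{l,m}=\langle V_l,V_m\rangle$. The product rule gives
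\begin{align}
R_{l-m}\,g_{l,m}&=\gamma_l\,g_{l+1,m}-\gamma_{m-1}\,g_{l,m-1}&&(l,m\ge0),\label{eq:raise}\\
L_1\,g_{m+1,m}&=\gamma_m\,(g_{m+1,m+1}-g_{m,m})&&(m\ge-1).\notag
\end{align}
Combining the two formulas, we have for $m\ge0$
\[
y^2\Delta|V_m|^2=\gamma_m^2\bigl(|V_{m+1}|^2-|V_m|^2\bigr)-\gamma_{m-1}^2\bigl(|V_m|^2-|V_{m-1}|^2\bigr).
\]
By \eqref{eq:equal}, $|V_{-1}|^2=|V_1|^2=h$. The case $m=0$ shows that $h$ is harmonic. Induction then gives $|V_m|^2=h$ for all $m$. Moreover, \eqref{eq:raise} with $l=m=0$ gives
\begin{equation}\label{eq:grad}
|R_0h|\le2\sqrt\lambda\,h .
\end{equation}

\emph{Step 3: the limit of the Gram matrices.}
We claim that for each $j\ge0$,
\[
g_{m+j,m}\longrightarrow t_j:=\frac1{j!}R_{j-1}\cdots R_0\,h\qquad\text{in }C^\infty_{\loc}(\HH)\text{ as }m\to\infty .
\]
This is clear for $j=0$. Let $\Gamma_j(m)=\gamma_m\cdots\gamma_{m+j-1}$, which is asymptotic to $m^j$. By \eqref{eq:raise},
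\[
\Gamma_j(m)\,R_jg_{m+j,m}=\Gamma_{j+1}(m)\,g_{m+j+1,m}-\Gamma_{j+1}(m-1)\,g_{m+j,m-1}.
\]
Sum from $0$ to $m$ and divide by $\Gamma_{j+1}(m)$. If the claim holds for $j$, we get $g_{m+j+1,m}\to R_jt_j/(j+1)$, which is the claim for $j+1$.

\emph{Step 4: conclusion.}
By the Herglotz representation, $h=\int p_s\,d\sigma(s)$ for a finite positive measure $\sigma$ on $\R\cup\{\infty\}$. Here $p_s=(1+s^2)y/|z-s|^2$ and $p_\infty=y$. Let $\zeta_s=(\bar z-s)/(z-s)$ and $\zeta_\infty=1$. Direct differentiation gives $R_j(p_s\zeta_s^j)=(j+1)p_s\zeta_s^{j+1}$, and hence
\[
t_j=\int p_s\,\zeta_s^j\,d\sigma(s).
\]

Fix $z$. The vectors $V_m,\dots,V_{m+N}$ lie in $\C^N$, so their Gram matrix is singular. Its limit is the Toeplitz matrix $(t_{j-l})_{j,l=0}^N$, where $t_{-j}=\overline{t_j}$, and this is singular too. Therefore $\int|T(\zeta_s)|^2p_s\,d\sigma=0$ for some nonzero polynomial $T$. Since $s\mapsto\zeta_s$ is injective, $\sigma$ has finite support.

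If $\sigma\ne0$, let $z$ tend vertically to one of its atoms. The corresponding kernel tends to infinity and the others tend to zero, so $|R_0h|/h=|t_1|/t_0\to1$. This contradicts \eqref{eq:grad}, because $2\sqrt\lambda<1$. Hence $h=0$.
\end{proof}

We now make the proposition quantitative. Put $\ee=|\nabla F|^2+|Q|^2$. For $z\in\HH$ and $w\notin\R$, let $\rho(z,w)$ be the hyperbolic distance from $z$ to whichever of $w,\bar w$ lies in $\HH$. Let $B(z,t)=\{w:\rho(z,w)<t\}$, a hyperbolic disk together with its mirror image.

\begin{lemma}\label{lem:compact}
For every $\eta>0$ there is $n=n(\eta,k,N)$ such that all $k$-quasiregular maps $F\colon\C\to\C^N$ and all $z\in\HH$ satisfy
\[
\int_{B(z,1)}\ee\le\eta\int_{B(z,n)}e^{-3\rho(z,\cdot)}\,\ee+n\int_{B(z,n)}\cD .
\]
\end{lemma}

\begin{proof}
The statement is invariant under the maps $z\mapsto az+a'$ with $a>0$ and $a'\in\R$, so we may take $z=i$. Suppose that it fails for each $n$, with a map $F_n$, normalized so that the left side equals $1$. Then $\nabla F_n$ and $Q_n$ are bounded in $L^2_{\loc}(\C\setminus\R)$, and $\cD(F_n)\to0$ in $L^1_{\loc}(\C\setminus\R)$.

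The bound on $Q_n$ controls the difference between the values of $F_n$ in the two half-planes. So, after subtracting constants, the $F_n$ are bounded in $W^{1,2}_{\loc}(\C\setminus\R)$. By Rellich's theorem, a subsequence converges to some $F$ in $L^2_{\loc}$, and then $Q_n\to Q$. By \eqref{eq:square}, $\partial F_n\to\alpha Q$ in $L^2_{\loc}$. Since $\|\dbar G\|_2=\|\partial G\|_2$ for compactly supported $G$, the convergence holds in $W^{1,2}_{\loc}(\C\setminus\R)$.

Both terms of \eqref{eq:square} therefore vanish for $F$, while $\int_{B(i,1)}\ee=1$. This contradicts Proposition \ref{prop:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Only the left inequality remains. Let $F\colon\C\to\C^N$ be $k$-quasiregular, and let $\beta\le b<1$. We write $C_F$ for constants that may depend on $F$ but not on $r$.

Multiply the inequality of Lemma \ref{lem:compact} by $\varphi(z)(\im z)^{-b}$. Integrate over $\{\im z>e^nr\}$ with respect to hyperbolic area, and use Fubini's theorem. For $w\in B(z,n)$ we have
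\[
e^{-\rho(z,w)}\le\frac{|\im w|}{\im z}\le e^{\rho(z,w)},\qquad|\varphi(z)-\varphi(w)|\le C(n)|\im w| .
\]
Replacing $\varphi(z)$ by $\varphi(w)$ thus costs at most $C_F$, because $|y|^{1-b}\ee$ is locally integrable and $\cD\le C\ee$. The function $e^{-2\rho}$ is integrable for hyperbolic area. With $L=e^{n+1}$ and absolute constants $c_1,C_1$, we obtain
\[
c_1\int_{|y|>Lr}\varphi\,\ee\,|y|^{-b}\le C_1\eta\int_{|y|>r}\varphi\,\ee\,|y|^{-b}+C(n)\int_{|y|>r}\varphi\,\cD\,|y|^{-b}+C_F .
\]
Fix $\eta=c_1/(2C_1)$, so that $n$ and $L$ depend only on $k$ and $N$. Define
\[
m(r)=r^{-b}\int_{|y|<r}\varphi J,\qquad Y(r)=\int_{|y|>r}\varphi\,\cD\,|y|^{-b}.
\]
For $Lr\le1$, \eqref{eq:dist} and \eqref{eq:hardy} show that the layer $r<|y|<Lr$ contributes at most $Cm(Lr)$ to $\int\varphi\,\ee\,|y|^{-b}$. Absorbing the term with $\eta$, we get
\begin{equation}\label{eq:coercive}
\int_{|y|>r}\varphi\,\ee\,|y|^{-b}\le CY(r)+Cm(Lr)+C_F .
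\end{equation}

Now let $b=\beta+\ve$ with $\ve$ small. Then $\cD_b\ge\cD-C\ve\,\ee$, and $1-bK/2\ge c$ by \eqref{eq:margin}. Corollary \ref{cor:id} and \eqref{eq:coercive} give
\[
c\,m(r)+Y(r)\le C\ve\,Y(r)+C\ve\,m(Lr)+C_F .
\]
For a sufficiently small $\ve=\ve(k,N)>0$, it follows that $m(r)\le\frac12m(Lr)+C_F$ whenever $Lr\le1$. Hence $m$ is bounded on $(0,1]$. By Lemma \ref{lem:cover}, applied to the translates of $F$,
\[
\dim F(\R)\le\frac2{1+\beta+\ve}<1+k^2 .\qedhere
\]
\end{proof}

\section{Integral means and elliptic systems}

\subsection{Maps holomorphic on one side}

The exponent in the next theorem is the value at $t=2$ of the parabola $k^2t^2/4$. For scalar maps this upper bound is due to Prause and Smirnov \cite{PS}.

\begin{theorem}\label{thm:means}
Let $F\colon\C\to\ell^2$ be $k$-quasiregular and holomorphic in $\HH$. Then
\[
\int_{-1/2}^{1/2}|F'(x+iy)|^2dx\le C\cE\,y^{-k^2}\qquad\text{for }0<y\le\tfrac12 .
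\]
There is such a map with $|F'(z)|^2=y^{-k^2}$ throughout $\HH$.
\end{theorem}

\begin{proof}
Take $b=1-k^2$. We have $J=|\partial F|^2$ in $\HH$, and $J\ge b|\partial F|^2$ in the lower half-plane. So for $z\in\HH$,
\[
\cD_b(z)+\cD_b(\bar z)\ge|\partial F(z)-bQ(z)|^2+b\,|\partial F(\bar z)-Q(z)|^2\ge0 .
\]
Since $|F_y|^2=J$ in $\HH$, \eqref{eq:dist} and the Cauchy--Schwarz inequality give $|v(x+ir)|^2\le\frac{(1+K)r}4\int_{-r}^rJ\,dy$. Also $b(1+K)/4=(1+k)/2<1$. Proposition \ref{prop:id} now yields $\int_{|y|<r}\varphi J\le C\cE r^b$. The estimate follows from the subharmonicity of $|F'|^2$.

For the example, let $a=1-k^2/2$, and define $F$ with values in $L^2(d\xi/\xi)$ by
\[
F(z)=\bigl(\xi^{-a}(e^{i\xi z}-1)\bigr)_{\xi>0},\qquad F(\bar z)=F(z)-\frac{2iy}bF'(z)\qquad(z\in\HH).
\]
It extends continuously to $\R$, and $|F'|^2$ is a constant multiple of $y^{-k^2}$. At the point $\bar z$ we have $b\,\partial F=F'(z)$ and $b\,\dbar F=-k^2F'(z)-2iyF''(z)$. With $t=2\xi y$,
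\[
\frac{|\dbar F|^2}{|\partial F|^2}=\frac1{\Gamma(k^2)}\int_0^\infty(t-k^2)^2\,t^{k^2-1}e^{-t}dt=k^2 .
\]
So $F$ is $k$-quasiregular, and a constant multiple of it is the required map.
\end{proof}

\subsection{Traces of solutions to elliptic systems}

Sharp weighted $L^2$ estimates for systems, with weights singular at a point, go back to Koshelev \cite{Kos}. The following is their counterpart for hyperplanes.

\begin{theorem}\label{thm:systems}
Let $\Omega\subset\R^n$ be open, $n\ge2$. Let $A(x)$ be a measurable family of symmetric linear maps of $\R^{N\times n}$ with $K^{-1}\le A(x)\le K$. Suppose that $u\in W^{1,2}_{\loc}(\Omega,\R^N)$ is a weak solution of $\Div(A\nabla u)=0$. Then the trace of $u$ on any hyperplane belongs to $W^{s,2}_{\loc}$ for all $s<1/(1+k^2)$. For each $s>1/(1+k^2)$ this fails for some $N$, $A$ and $u$.
\end{theorem}

Let $\cR=2\nabla\Delta^{-1}\Div-I$. This isometry of $L^2(\R^n,\R^n)$ fixes gradients and changes the sign of divergence-free fields.

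\begin{lemma}\label{lem:norm}
For $0<b<1$, the norm of $\cR$ on $L^2(|x_n|^{-b})$ is at most $\sqrt{(1+b)/(1-b)}$.
\end{lemma}

\begin{proof}
Since $|x_n|^{-b}$ is an $A_2$ weight, $\cR$ is bounded on this space. Suppose first that $n=2$. Identifying vector fields with complex functions, we have $\cR h=\overline{\cS h}$, where $\cS$ is the Beurling transform. Let $F\in C_c^\infty(\C)$, rescaled to be supported in $R_0$. Letting $r\to0$ in Proposition \ref{prop:id} gives $\int\cD_b|y|^{-b}=0$. By \eqref{eq:square}, used with $k^2$ equal to $(1-b)/(1+b)$,
\[
\int|\partial F|^2|y|^{-b}\le\frac{1+b}{1-b}\int|\dbar F|^2|y|^{-b}.
\]
The functions $\dbar F$ are dense in $L^2(|y|^{-b})$, because an element of $L^2(|y|^b)$ that annihilates them is entire and hence zero. Since $\cS\dbar F=\partial F$, the planar case follows.

In general, take the Fourier transform in $(x_1,\dots,x_{n-1})$. At a frequency $\xi\ne0$, the operator $\cR$ acts as $-I$ on the components orthogonal to $\xi$ and $e_n$. On the other two components it acts as the planar operator does at frequency $|\xi|$. By scaling, these planar fibers all have the same norm, and that norm is at most the norm of the planar operator.
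\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:systems}]
We may assume that the hyperplane is $\{x_n=0\}$, and we extend $A$ by the identity outside $\Omega$. Let $0<b<\beta$, $w=|x_n|^{-b}$ and $\chi\in C_c^\infty(\Omega)$. Put $E=\nabla(\chi u)$. Then
\[
\Div(AE)=\Div\bigl(A(u\otimes\nabla\chi)\bigr)+(A\nabla u)\nabla\chi .
\]
The last term is a compactly supported $L^2$ function with mean zero, so it is the divergence of a compactly supported $W^{1,2}$ field. Compactly supported $W^{1,2}$ functions lie in $L^2(w)$, because $b<1$. Hence there is $g\in L^2\cap L^2(w)$ such that $B=AE-g$ is divergence-free.

Let $\mu=(I-A)(I+A)^{-1}$, so that $\|\mu\|\le k$, and let $h=E+B$. Then $E-B=\mu h+\mu g+g$. With $\cR$ acting on each row,
\[
h=\cR(E-B)=\cR\mu h+\cR(\mu g+g).
\]
The condition $b<\beta$ means that $k\sqrt{(1+b)/(1-b)}<1$. By Lemma \ref{lem:norm}, the Neumann series for $h$ converges both in $L^2$ and in $L^2(w)$. So $E=(I+A)^{-1}(h+g)\in L^2(w)$. A compactly supported function with gradient in $L^2(w)$ has its trace in $W^{(1+b)/2,2}$; see \cite{CS}. Now let $b\uparrow\beta$, and recall that $(1+\beta)/2=1/(1+k^2)$.

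For sharpness, let $s>1/(1+k^2)$. Choose $k'<k$ with $\alpha'=1/(1+k'^2)<s$. Proposition \ref{prop:finite}, with parameter $k'$ and $M$ large, gives a $k$-quasiregular map $F_M=u+i\tilde u$, where $u$ and $\tilde u$ take values in $\R^N$. Regard it as a function of $x_1+ix_n$. Let $E=\nabla u$, and let $B$ have first column $\tilde u_{x_n}$, last column $-\tilde u_{x_1}$, and all other columns zero. Then $\Div B=0$ and
\[
|E-B|=2|\dbar F_M|\le2k|\partial F_M|=k|E+B| .
\]
So $E-B=\mu(E+B)$, where $\mu(x)$ is a measurable multiple of an orthogonal reflection and $\|\mu\|\le k$. The symmetric map $A=(I-\mu)(I+\mu)^{-1}$ satisfies $K^{-1}\le A\le K$ and $AE=B$. Thus $u$ is a solution. On the hyperplane, $|u(x)-u(x')|\approx|x_1-x_1'|^{\alpha'}$, so the trace is not in $W^{s,2}_{\loc}$.
\end{proof}

\end{document}
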